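\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt\hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\dd{\hbox{-}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Colouring graphs with no odd hole: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Settling a conjecture of Gy\'arf\'as, Scott and Seymour showed that a graph with clique number $\omega$ and no odd hole has chromatic number at most $2^{2^{\omega+2}}$. We give a short, self-contained proof of this theorem. A second application of our main lemma lowers the bound to $2^{\omega(\omega+6)}$.
\end{abstract}

\section{Introduction}

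Graphs here are finite and simple. An induced cycle with four or more edges is a {\em hole}, and it is an {\em odd hole} if the number of edges is odd. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$, and for $X\subseteq V(G)$ we write $\chi(X)$ and $\omega(X)$ for those of the induced subgraph $G[X]$. A {\em $j$-clique} is a set of $j$ pairwise adjacent vertices.

Gy\'arf\'as~\cite{gyarfas} conjectured that, among graphs with no odd hole, $\chi$ is bounded by a function of $\omega$. Scott and Seymour~\cite{oddholes} confirmed this in the following form.

\begin{thm}\label{main}
If $G$ has no odd hole, then $\chi(G)\le 2^{2^{\omega(G)+2}}$.
\end{thm}

Our purpose is to give a simpler proof of \ref{main}. Its main lemma colours each vertex by the clique number of a certain set of its neighbours, and shows that a monochromatic maximum clique yields two induced paths of different parity. The proof uses no outside results.

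With one more short induction, which is not needed for \ref{main}, the same lemma removes an exponential from the bound.

\begin{thm}\label{better}
If $G$ has no odd hole, then $\chi(G)\le 2^{\omega(G)(\omega(G)+6)}$.
\end{thm}

As far as we know, this is the first bound that is not doubly exponential; a doubly exponential bound is still quoted as the best available in~\cite{HSWY,HZC}.

\section{Background}

The proof in~\cite{oddholes} is by induction on the clique number, and classifies vertices into levels by their distance from a root. It first arranges that adjacent vertices in most levels have the same parents. A case analysis then shows that an auxiliary graph, which records the parities of induced paths, is a cograph, and the colouring is built from the decomposition of that cograph. We keep the induction and the levels, and our \ref{clique} is a variant of theorem 3.1 of~\cite{oddholes}, but none of these three steps is needed.

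The earlier work closest to ours is the proof by Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd} that excluding long odd holes suffices. From sections 2 and 3 of that paper we take the following ideas:
\begin{itemize}
\item take distance levels twice, once inside a level of the first system, and order the vertices by their earliest parents and grandparents; and
\item look for an edge with just one end attached to a later connected set of large chromatic number.
\end{itemize}
In particular, steps (1) and (2) in our proof of \ref{obtain} follow theorems 2.1 and 2.2 of~\cite{longodd}, which build on the induced path argument of Gy\'arf\'as~\cite{gyarfas}.

The estimates of~\cite{longodd} are too weak for \ref{main}. If $n$ colours suffice for smaller clique number, and $\beta$ colours suffice for each ball of radius two, they give $\chi(G)=O(n^3\beta^8)$, by way of balls of radius three. We obtain $\chi(G)=O(\beta+\omega(G) n)$. The new ingredients are the colouring by clique number in \ref{obtain}, which makes all the losses additive; the single ordering and the chord argument in \ref{use}, which merge the cases of~\cite{longodd} and avoid radius three; and, for \ref{better}, the induction in \ref{second}.

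Bounds like \ref{better} were known in the special case when all holes have length four. There Sivaraman~\cite{sivaraman} gave a short proof of $\chi\le 2^{2^{\omega}}$, and Scott and Seymour obtained $\chi\le 10^{20}2^{\omega^2}$ (see~\cite{HSWY}).

\section{Obtaining a switch}

The set of neighbours of $v$ is $N(v)$, and a set $X$ is {\em connected} if $G[X]$ is connected. Let $X,Y$ be disjoint sets of vertices. We call $X$ {\em complete} to $Y$ if all edges between them are present, and {\em anticomplete} to $Y$ if none is; and $X$ {\em covers} $Y$ if each vertex of $Y$ has a neighbour in $X$. The length of a path $P$, written $|P|$, is its number of edges, and its {\em interior} consists of its vertices other than its ends. Odd holes will be excluded through the following fact.

\begin{thm}\label{parity}
In a graph with no odd hole, let $P,Q$ be induced paths between the same two nonadjacent vertices, with anticomplete interiors. Then $|P|$ and $|Q|$ have the same parity.
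\end{thm}
\Proof The union of $P$ and $Q$ is a hole of length $|P|+|Q|$.~\bbox

\begin{thm}\label{clique}
Let $K$ be an $\omega(G)$-clique of $G$, and let $S\subseteq V(G)\setminus K$ be nonempty. Suppose that each vertex of $K$ is complete to some maximum clique of $G[S]$. Then there is an induced path of length three with ends in $S$ and interior in $K$.
\end{thm}
\Proof
Let $a\in S$ have the largest number of neighbours in $K$. As $K$ is maximum, some $v\in K$ is nonadjacent to $a$. Take a maximum clique of $G[S]$ to which $v$ is complete. It does not contain $a$, and so it contains a vertex $a'$ nonadjacent to $a$. Since $v$ is adjacent to $a'$ and not to $a$, the choice of $a$ provides $u\in K$ adjacent to $a$ and not to $a'$. The path $a\dd u\dd v\dd a'$ is as required.~\bbox

A {\em stack} is a triple $(T,A,B)$ of disjoint sets of vertices, together with a linear order of $A$, such that $T$ is connected, $T$ covers $A$, $A$ covers $B$, and $T$ is anticomplete to $B$. A set $X\subseteq B$ {\em survives} $a\in A$ if neither $a$ nor any earlier vertex of $A$ has a neighbour in $X$. A {\em switch} in the stack is a quintuple $(a,a',u,v,X)$ such that
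\begin{itemize}
\item $a,a'\in A$ and $u,v\in B$, and $au,uv,va'$ are edges, while $a'$ is nonadjacent to $u$;
\item $X\subseteq B$ is connected, and survives both $a$ and $a'$; and
\item $u$ has a neighbour in $X$, and $v$ has none.
\end{itemize}
The point of the definition is this.

\begin{thm}\label{twopaths}
Let $(a,a',u,v,X)$ be a switch in a stack $(T,A,B)$, and let $y\notin B$ have a neighbour in $X$ and be nonadjacent to $a,a',v$. Then there are induced paths from $y$ to $a$ and from $y$ to $a'$, with interiors in $B$, whose lengths have different parity.
\end{thm}
\Proof Take an induced path from $y$ to $u$ with interior in $X$, and extend it by $u\dd a$ or by $u\dd v\dd a'$.~\bbox

Following~\cite{longodd}, we give the inductive hypothesis a name. An {\em $n$-candidate} is a graph $G$ with no odd hole and with $\omega(G)\ge 2$, such that $\chi(X)\le n$ whenever $\omega(X)<\omega(G)$. In particular $\chi(N(v))\le n$ for every vertex $v$. From now on $\omega$ stands for $\omega(G)$. Here is the main lemma.

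\begin{thm}\label{obtain}
Let $(T,A,B)$ be a stack in an $n$-candidate $G$, and let $c\ge 0$. If $\chi(B)>c+(\omega+1)n$, then the stack has a switch $(a,a',u,v,X)$ with $\chi(X)>c$.
\end{thm}
\Proof
Suppose that it does not. Call $Z\subseteq B$ {\em large} if it is connected and $\chi(Z)>c+n$. For $v\in B$, let $S(v)$ be the set of all $a\in A\cap N(v)$ such that $v$ has a neighbour in some large set that survives $a$. The {\em rank} of $v$ is $\omega(S(v))$, a number between $0$ and $\omega-1$.

\Claim{1}{The set of vertices of rank zero has chromatic number at most $c+2n$.}
Otherwise it has a connected subset $Y$ with $\chi(Y)>c+2n$. Let $a$ be the first vertex of $A$ with a neighbour in $Y$. Some component $Z$ of $Y\setminus N(a)$ is large, and it survives $a$. As $Y$ is connected, some $v\in Y\cap N(a)$ has a neighbour in $Z$. Then $a\in S(v)$, although $v$ has rank zero. Thus (1) holds.

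\bigskip

By (1), there is $r\ge 1$ such that the vertices of rank $r$ have chromatic number more than $n$, and so include an $\omega$-clique $K$. Let $b$ be the last vertex of $\bigcup_{v\in K}S(v)$, say $b\in S(w)$ with $w\in K$. Take a large set $Z$ that survives $b$ and contains a neighbour of $w$. Then $Z$ survives every vertex of $\bigcup_{v\in K}S(v)$, and in particular $Z\cap K=\emptyset$.

\Claim{2}{There is a connected set $X\subseteq Z$ with $\chi(X)>c$ such that some but not all vertices of $K$ have a neighbour in $X$.}
Start with a component $X$ of $Z\setminus N(w)$ with $\chi(X)>c$. If there is an edge between $X$ and $K$, this set will do. If not, add vertices of $Z$ to $X$ one at a time, keeping $X$ connected, until such an edge appears. Only the last vertex added has neighbours in $K$, and it is not complete to $K$ because $|K|=\omega$. Thus (2) holds.

\bigskip

Let $U$ be the set of vertices of $K$ with a neighbour in $X$, and let $S=\bigcup_{v\in K\setminus U}S(v)$.

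\Claim{3}{$S\subseteq S(u)$ for every $u\in U$.}
Let $a'\in S(v)$ where $v\in K\setminus U$, and pick any $a\in S(u)$. Since $(a,a',u,v,X)$ is not a switch, $a'$ is adjacent to $u$. Also $u$ has a neighbour in the large set $Z$, which survives $a'$. So $a'\in S(u)$, and (3) holds.

\bigskip

By (3), $\omega(S)\le r$ and $U$ is complete to $S$. Each $v\in K\setminus U$ is complete to an $r$-clique in $S(v)\subseteq S$. Hence every vertex of $K$ is complete to a maximum clique of $G[S]$, and by \ref{clique} two vertices of $S$ are joined by an induced path of length three through $K$. They are also joined by an induced path of length two through $U$, and by an induced path with interior in $T$. By \ref{parity} the length of the last path is both odd and even, a contradiction.~\bbox

\section{Using the switch}

Let us call two vertices {\em far} from each other if their distance in $G$ is at least three. The {\em ball} around a vertex is the set of vertices not far from it. The {\em levels} of a connected graph from a root are the sets $L_0,L_1,\ldots$, where $L_i$ consists of the vertices at distance $i$ from the root. Levels whose indices differ by two or more are anticomplete, so some level has at least half the chromatic number of the graph.

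\begin{thm}\label{use}
Let $G$ be an $n$-candidate in which every ball has chromatic number at most $\beta$. Then $\chi(G)\le 48\beta+8(\omega+1)n$.
\end{thm}
\Proof
Put $m=5\beta+(\omega+1)n$, and suppose that $\chi(G)>8(m+\beta)$. Let $L_0,L_1,\ldots$ be the levels, from any root, of a component of $G$ with largest chromatic number. Some $L_k$ has a connected subset $C$ with $\chi(C)>4(m+\beta)$, and $k\ge 3$ because $\chi(C)>\beta$. Choose $z\in L_{k-1}$ with a neighbour in $C$, and a neighbour $z'\in L_{k-2}$ of $z$.

Let $M_0,M_1,\ldots$ be the levels of $G[C\cup\{z\}]$ from $z$, and choose $\ell$ with $\chi(M_\ell)>2(m+\beta)$. Let $M$ be the set of vertices of $M_\ell$ that are far from both $z$ and $z'$. Then $\chi(M)>2m$, and $\ell\ge 3$. Let $T=M_0\cup\cdots\cup M_{\ell-2}$; this set is connected and anticomplete to $M$. Let $D$ be the set of all vertices of $G$ with a neighbour in $T$ and a neighbour in $M$. Thus $D$ covers $M$, and no vertex of $D$ is adjacent to $z$ or $z'$.

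Order $T$ so that the vertices of $M_i$ precede those of $M_{i+1}$ for each $i$. For $d\in D$, let $t(d)$ be the first neighbour of $d$ in $T$, and let $P_d$ consist of the edge $d\,t(d)$ followed by a shortest path of $G[T]$ from $t(d)$ to $z$. All vertices of $P_d$ other than $d,t(d)$ precede $t(d)$, and so $P_d$ is induced. Order $D$ so that $d$ precedes $d'$ whenever $t(d)$ precedes $t(d')$.

Divide $D$ into two sets according to the parity of $|P_d|$. For one of them, say $A$, the set $B$ of vertices of $M$ whose first neighbour in $D$ belongs to $A$ satisfies $\chi(B)>m$. With the order inherited from $D$, the triple $(T,A,B)$ is a stack, and by \ref{obtain} it has a switch $(a,a',u,v,X)$ with $\chi(X)>5\beta$. Choose $x\in X$ far from all of $a,a',v,t(a),t(a')$. Let $y\in L_{k-1}$ be adjacent to $x$, and let $y'\in L_{k-2}$ be adjacent to $y$. Then $y$ is nonadjacent to these five vertices, and to $z$ and $z'$.

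\Claim{1}{For $b\in\{a,a'\}$, the vertex $y$ has no neighbour in $P_b$.}
Such a neighbour would be a vertex of $T$ preceding $t(b)$. Then $y$ would belong to $D$ and precede $b$. But the first neighbour of $x$ in $D$ belongs to $A$, and so comes after $b$, because $X$ survives $b$. Thus (1) holds.

\bigskip

Let $R$ be an induced path from $z$ to $y$ with interior in the connected set $L_0\cup\cdots\cup L_{k-3}\cup\{y',z'\}$. Its last edge is $y'y$.

\Claim{2}{For $b\in\{a,a'\}$, every induced path $Q$ from $y$ to $b$ with interior in $B$ satisfies $|Q|\equiv |P_b|+|R| \pmod 2$.}
The union $P_b\cup R$ is a path from $b$ to $y$, and its interior is anticomplete to $B$. Its only possible chord is $by'$. Indeed, $y$ has no neighbour in $P_b$ by (1); the interior of $P_b$ lies in $L_k$; and $b$, having a neighbour in $L_k$, has none in $L_0\cup\cdots\cup L_{k-3}$, and is nonadjacent to $z'$. If the chord is absent, \ref{parity} gives the claim. If it is present, then $b\dd P_b\dd z\dd R\dd y'\dd b$ is an induced cycle of length $|P_b|+|R|\ge 4$, so this length is even; and $|Q|$ is even too, by \ref{parity} applied to $Q$ and $y\dd y'\dd b$. Thus (2) holds.

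\bigskip

Since $|P_a|$ and $|P_{a'}|$ have the same parity, (2) contradicts \ref{twopaths}.~\bbox

\section{Second neighbourhoods}

It remains to colour the balls. For \ref{main} the following familiar argument is enough.

\begin{thm}\label{ball}
Every ball in an $n$-candidate has chromatic number at most $n^2+n$.
\end{thm}
\Proof
Let $B$ be the set of vertices at distance two from a vertex $t$, and partition $N(t)$ into at most $n$ stable sets. If one of them covered an $\omega$-clique in $B$, the path given by \ref{clique} would form a hole of length five with $t$. So $B$ is a union of at most $n$ sets of chromatic number at most $n$. Hence $n^2$ colours suffice for $B\cup\{t\}$, and $n$ more for $N(t)$.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
We may assume that $G$ is non-null, and we show by induction on $\omega\ge 1$ that $\chi(G)\le 2^{2^{\omega+2}-8}$. This is clear for $\omega=1$. For $\omega\ge 2$, the graph $G$ is an $n$-candidate with $n=2^{2^{\omega+1}-8}$, and $\omega+1\le 3n$. By \ref{use} and \ref{ball},
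$$\chi(G)\le 48(n^2+n)+8(\omega+1)n\le 120n^2\le 2^8n^2=2^{2^{\omega+2}-8}.$$
This completes the induction.~\bbox

The only term above that is quadratic in $n$ comes from \ref{ball}. To obtain \ref{better}, we replace it by a linear one.

\begin{thm}\label{second}
Let $(\{t\},A,B)$ be a stack in an $n$-candidate, with $\omega(A)\le j$. Then $\chi(B)\le c_j$, where $c_j=(3^j-1)(\omega+2)n/2$.
\end{thm}
\Proof
If $j=0$ then $A$ and $B$ are empty. So let $j\ge 1$, assume the result for $j-1$, and suppose that $\chi(B)>c_j=3c_{j-1}+(\omega+2)n$.

Let $B'$ be the set of vertices of $B$ that are complete to a $j$-clique in $A$. If $B'$ included an $\omega$-clique, \ref{clique} would give a hole of length five through $t$; so $\chi(B')\le n$. By \ref{obtain}, the stack $(\{t\},A,B\setminus B')$ has a switch $(a,a',u,v,X)$ with $\chi(X)>3c_{j-1}$.

Each of the sets $A\cap N(a)$, $A\cap N(a')$ and $A\cap N(v)$ has clique number at most $j-1$, the last because $v\notin B'$. By induction, each of them covers only subsets of $X$ with chromatic number at most $c_{j-1}$. Hence some vertex of $X$ has a neighbour $y\in A$ that is nonadjacent to $a,a',v$. One of the two paths of \ref{twopaths} has odd length, and with $t$ it forms an odd hole, a contradiction.~\bbox

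\noindent{\bf Proof of \ref{better}.}\ \
Again we use induction on $\omega$, the case $\omega\le 1$ being clear. So $G$ is an $n$-candidate with $n=2^{(\omega-1)(\omega+5)}$. Since $\omega(N(t))\le\omega-1$ for every vertex $t$, \ref{second} shows that every ball has chromatic number at most $c_{\omega-1}+n$. By \ref{use},
$$\chi(G)\le 48(c_{\omega-1}+n)+8(\omega+1)n\le 8(\omega+2)3^{\omega}n\le 2^{2\omega+5}n=2^{\omega(\omega+6)},$$
as required.~\bbox

Ho\`ang and McDiarmid~\cite{HM} conjectured that every $n$-candidate can be split into two sets with smaller clique number, which would give $\chi(G)\le 2^{\omega-1}$. We are still some way from this. In our recurrence, the exponential factor $3^\omega$ arises only in \ref{second}. If every ball in an $n$-candidate could be coloured with $\omega^{O(1)}n$ colours, then \ref{use} would give $\chi(G)\le\omega^{O(\omega)}$ for all graphs with no odd hole.

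\end{document}
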